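\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}

\title{On the winding numbers of Dirac bound states\\ in the zero-gravity Kerr--Newman spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Kiessling, Ling, and Tahvildar-Zadeh that labels the Dirac bound states on the zero-gravity Kerr--Newman spacetime by winding numbers.
The coupled angular and radial eigenvalue problems are reduced to one strictly increasing function of the energy, whose integer values give the bound states.
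The tools are a comparison lemma for scalar differential equations and the intermediate value theorem.
The original smallness conditions are weakened, and are shown to matter only for the sign of the energy.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Chandrasekhar \cite{Cha}, Page \cite{Page}, and Toop \cite{Toop} in 1976, the stationary Dirac equation on a Kerr--Newman background has been known to reduce to an angular and a radial system of ordinary differential equations. Both systems contain the energy $E$ and a separation constant $\la$, so the search for bound states is a two-parameter eigenvalue problem. The angular system is well understood; see Batic, Schmid, and Winklmeier \cite{BSW}. The behavior of the radial system depends on which member of the Kerr--Newman family one considers.

We consider the zero-gravity limit, z$G$KN, a flat spacetime with two sheets that are joined through a charged ring of radius $a$ \cite{TZ}. Kiessling and Tahvildar-Zadeh \cite{KTZ} proved that its Dirac hamiltonian is essentially self-adjoint, that the spectrum is symmetric about zero, and that for small parameters there are eigenvalues in the gap of the essential spectrum. Kiessling, Ling, and Tahvildar-Zadeh \cite{KLT} then classified the bound states of positive energy. For $0<a<1-1/\sqrt2$ and coupling constant $-\half<\ga<0$, they determined exactly which pairs of winding numbers of the angular and radial Pr\"ufer angles occur.

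Their proof, the only one we know of, studies two flows on compact cylinders. It uses nullclines and resultants to show that orbits are heteroclinic, an area argument to produce connecting orbits, slanted barriers in four cases near $E=0$, and the classification of degenerate planar equilibria, including a nilpotent one at $E=1$. The two flows are then coupled through the implicit function theorem and a fixed point argument. The cylinder method was later applied to the Reissner--Weyl--Nordstr\"om spacetime in \cite{KKLT}.

In this paper we prove the theorem of \cite{KLT}, under a weaker hypothesis, from two lemmas and two propositions. There are three simplifications.
\begin{itemize}
\item Once the angular eigenvalue $\la(E)$ is inserted into the radial Pr\"ufer equation, its right-hand side decreases \emph{pointwise} in $E$, because $a\le\sqrt{r^2+a^2}$. The coupled problem thus becomes a single equation $W(E)\in\Z$ with $W$ increasing.
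\item By this monotonicity, the lowest winding number can be read off at the single energy $E=0$. There two constant barriers suffice.
\item Integrating one Cauchy--Schwarz inequality shows that $W(E)\to\infty$ as $E\to1$. The flow at $E=1$ never has to be examined.
\end{itemize}

The individual techniques have a long history. Matching the Pr\"ufer angles of the solutions distinguished at two endpoints belongs to classical oscillation theory \cite{Wei}. For singular Dirac systems, see the comparison theorem of Schmid and Tretter \cite{ST}, the Pr\"ufer analysis of Kalf and Schmidt \cite{KS}, and the rotation numbers of Capietto, Dambrosio, and Papini \cite{CDP}. Closest in method is the recent preprint \cite[Sec.~2]{Hid}, which combines two-sided shooting, integrating factors, and horizontal barriers. It treats a single radial equation on Minkowski space, with the coupling constant as shooting parameter. Eliminating one of two spectral parameters along an eigencurve is the idea behind Klein's oscillation theorem \cite[Ch.~X]{Ince}. From \cite{KLT} itself we borrow the straight barriers for the angular equation and the barriers $\Om=\pm\pi/2$ for the radial one. Our monotonicity statement is a pointwise counterpart of the bounds $|d\la/dE|<a$ and $|dE/d\la|<1/a$ in \cite[Props.~3.26, 3.27]{KLT}, whose proofs also use a difference of angles. None of these works is needed to check our proof, which assumes only existence, uniqueness, and continuous dependence for initial value problems.

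\section{Statement of problem and main result}

\subsection{The separated Dirac equation in Pr\"ufer variables}

We use the notation of \cite[Sec.~2]{KLT} and units with $\hbar=c=m=1$. The oblate spheroidal coordinates on z$G$KN are $(t,r,\theta,\varphi)$, with $r\in\R$ and $\theta\in[0,\pi]$. Let $a>0$ be the ring radius, let $\ga<0$ be the product of the charges of the ring and the electron, and set $\varpi=\sqrt{r^2+a^2}$. Up to a fixed diagonal matrix factor, a separated solution $\Psi$ of the Dirac equation, with azimuthal quantum number $\ka\in\Z+\half$, has the form
\begin{equation}\label{eq:Psi}
\hat\Psi=R(r)S(\theta)\,e^{-i(Et-\ka\varphi)}
\begin{pmatrix}
\cos(\Theta/2)\,e^{-i\Om/2}\\
\sin(\Theta/2)\,e^{i\Om/2}\\
\cos(\Theta/2)\,e^{i\Om/2}\\
\sin(\Theta/2)\,e^{-i\Om/2}
\end{pmatrix}.
\end{equation}
For some $\la\in\R$, the angles $\Theta(\theta)$ and $\Om(r)$ satisfy
\begin{align}
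\Theta'&=-2a\cos\theta\cos\Theta+2\Big(aE\sin\theta-\frac{\ka}{\sin\theta}\Big)\sin\Theta+2\la,\label{eq:Th}\\
\Om'&=\frac{2r}{\varpi}\cos\Om+\frac{2\la}{\varpi}\sin\Om+2\,\frac{a\ka+\ga r}{\varpi^2}-2E.\label{eq:Om}
\end{align}
The amplitudes are then determined, up to constant factors, by
\begin{align}
(\ln S)'&=-a\cos\theta\sin\Theta-\Big(aE\sin\theta-\frac{\ka}{\sin\theta}\Big)\cos\Theta,\label{eq:S}\\
(\ln R)'&=\frac{r}{\varpi}\sin\Om-\frac{\la}{\varpi}\cos\Om.\label{eq:R}
\end{align}

\subsection{Bound states and winding numbers}

Set $\Theta_0=0$ if $\ka>0$ and $\Theta_0=\pi$ if $\ka<0$. For $|E|<1$, the solution $\Psi$ is a \emph{bound state} if and only if, after shifting the angles by multiples of $2\pi$, their limits at the endpoints are
\begin{align}
\Theta(0)&=\Theta_0, & \Theta(\pi)&=\Theta_0-\pi-2\pi N_\Theta,\label{bc:Th}\\
\Om(-\infty)&=-\pi+\arccos E, & \Om(\infty)&=-\arccos E-2\pi N_\Om,\label{bc:Om}
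\end{align}
with $N_\Theta,N_\Om\in\Z$. This criterion is due to \cite{KTZ} and is the starting point of \cite{KLT}. For completeness we derive it from square integrability in Appendix \ref{app}. Solutions obeying \eqref{bc:Th} or \eqref{bc:Om} are the \emph{saddles connectors} of \cite{KLT}, and $N_\Theta$, $N_\Om$ are their \emph{winding numbers}, normalized as in \cite[Def.~3.2, Secs.~3.4, 3.7]{KLT}.

\subsection{Statement of main result}

Because the spectrum is symmetric, \cite{KLT} considers only energies $0<E<1$. We do the same here, and return to the whole gap in section \ref{sec:all}.

\begin{thm}\label{main}
Fix $a>0$, $\ga<0$, and $\ka\in\Z+\half$ such that
\begin{equation}\label{hyp}
\sqrt{\ka^2+\ga^2}\;\le\;\Lambda:=|\ka|+\half-a.
\end{equation}
Consider bound states of the form \eqref{eq:Psi} with $0<E<1$, and let $N_\Theta,N_\Om\in\Z$.
\begin{itemize}
\item If $N_\Theta\ge0$, a bound state with winding numbers $(N_\Theta,N_\Om)$ exists if and only if $N_\Om\ge0$.
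\item If $N_\Theta\le-1$, a bound state with winding numbers $(N_\Theta,N_\Om)$ exists if and only if $N_\Om\ge1$.
\end{itemize}
Each of these states is unique up to a constant factor. For fixed $N_\Theta$, the energy increases strictly with $N_\Om$ and tends to $1$.
\end{thm}

The difference $\sqrt{\ka^2+\ga^2}-|\ka|$ decreases with $|\ka|$. Hence \eqref{hyp} holds for every $\ka\in\Z+\half$ as soon as
\[
a+\sqrt{\tfrac14+\ga^2}\le1.
\]
This is the case when $0<a<1-1/\sqrt2$ and $-\half<\ga<0$, so Theorem \ref{main} contains \cite[Thm.~2.1]{KLT}. It also covers any $\ga\in(-\sqrt3/2,0)$ if $a$ is small enough.

\section{Proof of Theorem 2.1}

\subsection{A scalar equation on the line}

Let $p=(\la,E)$ range over $P=\R\times(-1,1)$. We will write both \eqref{eq:Th} and \eqref{eq:Om} in the form
\begin{equation}\label{eq:y}
\dot y=g_p(\tau,y),\qquad \tau\in\R.
\end{equation}

\noindent{\bf Assumptions:}
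\begin{itemize}
\item[\bf(a)] $g$ is $2\pi$-periodic in $y$. Both $g$ and $\partial_yg$ are continuous in $(\tau,y,p)\in[-\infty,\infty]\times\R\times P$.
\item[\bf(b)] There are numbers $s_p^\pm$, continuous in $p$, such that $g_p(\pm\infty,s_p^\pm)=0$ and
\[
\partial_yg_p(-\infty,s^-_p)<0<\partial_yg_p(\infty,s_p^+).
\]
\end{itemize}
By (a), initial value problems for \eqref{eq:y} have unique solutions on all of $\R$, which depend continuously on the data and on $p$. The substitutions $\tau\to-\tau$ and $y\to-y$ preserve (a) and (b), and the first of them exchanges the two ends. Any condition on a value at $\pm\infty$ is understood to include the existence of a finite limit.

\subsection{Consequences of assumptions (a) and (b)}

\begin{lem}\label{lem:ends}
For each $p$, equation \eqref{eq:y} has exactly one solution $y_p^-$ with $y_p^-(-\infty)=s_p^-$, and exactly one solution $y_p^+$ with $y_p^+(\infty)=s_p^+$. The values $y_p^\pm(0)$ are continuous in $p$.
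\end{lem}

\begin{proof}
By symmetry it suffices to treat $y^-$. Fix $p_0$, and put $s=s^-_{p_0}$ and $J=[s-\delta,s+\delta]$. For every small $\delta>0$, the assumptions provide $c>0$, $T\in\R$, and a neighborhood $U$ of $p_0$ such that, for $p\in U$ and $\tau\le T$,
\[
|s_p^--s|<\delta,\qquad g_p(\tau,s+\delta)<0<g_p(\tau,s-\delta),\qquad \partial_yg_p(\tau,\cdot)\le-c\ \text{ on }J.
\]
Thus a solution that is in $J$ at time $T-n$ stays in $J$ until time $T$, and two such solutions differ at time $T$ by at most $2\delta e^{-cn}$.

It follows that the solutions with $y(T-n)=s$ converge at time $T$ as $n\to\infty$, uniformly in $p\in U$. The solution $y_p$ through the limit depends continuously on $p\in U$ and lies in $J$ for all $\tau\le T$. By the same estimate, it is the only solution that lies in $J$ for all sufficiently negative $\tau$.

In particular $y_{p_0}$ does not change when $\delta$ is decreased. So it tends to $s$ at $-\infty$, and no other solution does. As $p_0$ was arbitrary, $y_p^-$ exists and is unique for every $p$. For $p\in U$ its limit is interior to $J$, so $y_p^-=y_p$, which proves continuity.
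\end{proof}

Define the continuous function
\[
w(p)=\frac{y_p^+(0)-y_p^-(0)}{2\pi}.
\]
For $N\in\Z$, a solution running from $s_p^-$ to $s_p^+-2\pi N$ must equal both $y_p^-$ and $y_p^+-2\pi N$. It is therefore unique, and
\begin{equation}\label{eq:crit}
\text{a solution from $s_p^-$ to $s_p^+-2\pi N$ exists}\quad\Longleftrightarrow\quad w(p)=N.
\end{equation}

We call $z\in C^1(\R)$ a \emph{subsolution} if $\dot z<g_p(\tau,z)$ for all but at most one $\tau\in\R$. A \emph{supersolution} is defined by the opposite inequality.

\begin{lem}\label{lem:comp}
Let $z$ be a subsolution. If $z(-\infty)\le s_p^-$, then $z<y_p^-$ on $\R$. If $z(\infty)\ge s_p^+$, then $z>y_p^+$ on $\R$. For a supersolution the same holds with all inequalities reversed.
\end{lem}

\begin{proof}
Each of the substitutions $\tau\to-\tau$ and $y\to-y$ exchanges subsolutions and supersolutions, so it suffices to prove the first claim. Put
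\[
d=z-y_p^-,\qquad k=\int_0^1\partial_yg_p(\tau,y_p^-+ud)\,du,\qquad D(\tau)=d(\tau)\exp\Big(\int_\tau^0k\Big).
\]
Then $\dot d<kd$ for all but at most one $\tau$, so $D$ is strictly decreasing. If $d(-\infty)<0$, then $D<0$ near $-\infty$. If $d(-\infty)=0$, then $k(-\infty)<0$ by (b), and so $D(-\infty)=0$. In both cases $D<0$ on $\R$.
\end{proof}

We use the lemma in two ways. Applying it to $z$ and to $z+2\pi N$, with $N\in\Z$, gives a barrier test:
\begin{itemize}
\item[\bf(B)] If a subsolution has $z(-\infty)\le s_p^-$ and $z(\infty)\ge s_p^+-2\pi N$, then $w(p)<N$. If a supersolution has $z(-\infty)\ge s_p^-$ and $z(\infty)\le s_p^+-2\pi N$, then $w(p)>N$.
\end{itemize}
Applying it to $z=y_q^\pm$, for a second parameter $q\in P$, gives a monotonicity test:
\begin{itemize}
\item[\bf(M)] Suppose that $g_q(\tau,\cdot)<g_p(\tau,\cdot)$ for all but at most one $\tau\in\R$, and that $s_q^-\le s_p^-$ and $s_q^+\ge s_p^+$. Then $y_q^-<y_p^-$ and $y_q^+>y_p^+$. In particular $w(q)>w(p)$.
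\end{itemize}

\subsection{The $\Theta$ equation}\label{sec:Th}

Set $\tau=\ln\tan(\theta/2)$, so that $\dot\theta=\sin\theta$. Then \eqref{eq:Th} takes the form \eqref{eq:y} with
\[
g_p=2(\la+ah)\sin\theta-2\ka\sin\Theta,\qquad h=E\sin\theta\sin\Theta-\cos\theta\cos\Theta.
\]
Note that $|h|\le1$ by Cauchy--Schwarz, and that $|\partial_Eh|\le1$. Assumption (a) is clear. Assumption (b) holds with $s^-=\Theta_0$ and $s^+=\Theta_0-\pi$, since $\partial_\Theta g_p(\pm\infty,s^\pm)=\pm2|\ka|$. Write $w_\Theta$ for the resulting function $w$. By \eqref{eq:crit}, the problem \eqref{eq:Th}, \eqref{bc:Th} is solvable if and only if $w_\Theta(\la,E)=N_\Theta$.

\begin{prop}\label{prop:Th}
For each $N\in\Z$ and $E\in(-1,1)$ there is exactly one $\la=\la_N(E)$ with $w_\Theta(\la,E)=N$. Moreover,
\begin{equation}\label{eq:Lip}
|\la_N(E)-\la_N(E')|\le a|E-E'|,
\end{equation}
and, with $\Lambda=|\ka|+\half-a$,
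\begin{equation}\label{eq:gap}
\la_N(E)\le-\Lambda\quad\text{if }N\ge0,\qquad\qquad \la_N(E)\ge\Lambda\quad\text{if }N\le-1.
\end{equation}
\end{prop}

\begin{proof}
If $\la-\la'>a|E-E'|$, then $g_{(\la',E')}<g_{(\la,E)}$ for all $\tau\in\R$, and (M) gives $w_\Theta(\la',E')>w_\Theta(\la,E)$. So two points on the same level set of $w_\Theta$ satisfy $|\la-\la'|\le a|E-E'|$. This proves uniqueness and \eqref{eq:Lip}.

For existence, take $z=\Theta_0-(2N+1)\theta$, which runs from $s^-$ to $s^+-2\pi N$. For either sign of $\ka$,
\begin{equation}\label{eq:line}
\frac{g_p(\tau,z)-\dot z}{2\sin\theta}=\la+N+\half+|\ka|\,\frac{\sin\big((2N+1)\theta\big)}{\sin\theta}+ah.
\end{equation}
The terms following $\la$ are bounded on $(0,\pi)$ and independent of $\la$. Hence $z$ is a subsolution for large positive $\la$ and a supersolution for large negative $\la$. By (B), $w_\Theta(\cdot,E)$ takes values below and above $N$, so by continuity it takes the value $N$.

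For $N=0$ the right side of \eqref{eq:line} is at least $\la+\Lambda$, so $w_\Theta<0$ whenever $\la>-\Lambda$. For $N=-1$ it is at most $\la-\Lambda$, so $w_\Theta>-1$ whenever $\la<\Lambda$. These two facts give \eqref{eq:gap}.
\end{proof}

\subsection{The $\Omega$ equation}\label{sec:Om}

Equation \eqref{eq:Om} has the form \eqref{eq:y} with $\tau=r$. Assumption (a) holds, with $g_p(\pm\infty,\Om)=\pm2\cos\Om-2E$. Assumption (b) holds with
\[
s^-=-\pi+\arccos E,\qquad s^+=-\arccos E,
\]
since $\partial_\Om g_p(\pm\infty,s^\pm)=\pm2\sqrt{1-E^2}$.

Fix $N_\Theta$ and put $\la(E)=\la_{N_\Theta}(E)$. For $p=(\la(E),E)$ we write $G_E$, $\Om_E^\pm$, and $W(E)$ in place of $g_p$, $y_p^\pm$, and $w(p)$. Thus
\[
W(E)=\frac{\Om_E^+(0)-\Om_E^-(0)}{2\pi},\qquad -1<E<1.
\]

\begin{prop}\label{prop:Om}
Let $a>0$, $\ga<0$, and $\ka\in\Z+\half$.
\begin{itemize}
\item[\rm(i)] $W$ is continuous and strictly increasing.
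\item[\rm(ii)] $W(E)\to\infty$ as $E\to1$.
\item[\rm(iii)] If \eqref{hyp} holds, then $-1<W(0)<0$ for $N_\Theta\ge0$, and $0<W(0)<1$ for $N_\Theta\le-1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Continuity follows from Lemma \ref{lem:ends} and \eqref{eq:Lip}. For $E<E'$ and $r\ne0$, \eqref{eq:Lip} also gives
\[
G_{E'}-G_E=\frac{2\big(\la(E')-\la(E)\big)}{\varpi}\sin\Om-2(E'-E)\le2\Big(\frac a\varpi-1\Big)(E'-E)<0.
\]
Furthermore $s^-$ decreases and $s^+$ increases with $E$. By (M), $\Om_E^-(0)$ is strictly decreasing, while $\Om_E^+(0)$ and $W$ are strictly increasing.

\smallskip
(ii) Let $0\le E<1$. As $r\to\infty$ we have $G_E(r,-\pi)\to-2-2E$, uniformly in $E$. So there is an $r_0$, independent of $E$, such that $G_E(r,-\pi)<0$ for $r\ge r_0$. A solution that is $\le-\pi$ at some $r\ge r_0$ therefore remains so afterwards. Since $\Om_E^+(\infty)>-\pi$, we conclude that $\Om_E^+>-\pi$ on $[r_0,\infty)$.

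By Cauchy--Schwarz,
\[
\frac{r\cos\Om+\la\sin\Om}{\varpi}\le\sqrt{1+\frac{\la^2}{\varpi^2}}\le1+\frac{\la^2}{2\varpi^2}.
\]
The constant $C=2a|\ka|+\sup_{|E|<1}\la(E)^2$ is finite by \eqref{eq:Lip}, and we obtain
\[
G_E(r,\Om)\le2(1-E)+\frac{C+2\ga r}{r^2+a^2}.
\]
Let $E$ be so close to $1$ that $L=1/(1-E)\ge r_0$. Integration along $\Om_E^+$ over $[0,L]$ yields
\begin{equation}\label{eq:log}
\Om_E^+(0)\ge-\pi-2-\frac{\pi C}{2a}+|\ga|\ln\Big(1+\frac{L^2}{a^2}\Big).
\end{equation}
The right side tends to $\infty$ as $E\to1$. Since $\Om_E^-(0)\le\Om_0^-(0)$, so does $W(E)$.

\smallskip
(iii) At $E=0$ we have $s^-=s^+=-\pi/2$ and, with $\la=\la(0)$,
\[
G_0\Big(r,\pm\frac\pi2\Big)=\frac2\varpi\Big(\pm\la+\frac{a\ka+\ga r}{\varpi}\Big).
\]
By Cauchy--Schwarz, \eqref{hyp}, and \eqref{eq:gap},
\[
\frac{|a\ka+\ga r|}{\varpi}<\sqrt{\ka^2+\ga^2}\le\Lambda\le|\la|\qquad\text{for }r\ne a\ga/\ka.
\]
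Thus $G_0(r,\pm\pi/2)$ has the sign of $\pm\la$, except possibly at one point. We apply (B) to constant functions.

If $N_\Theta\ge0$, then $\la<0$. The subsolution $z=-\pi/2$ gives $W(0)<0$, and the supersolution $z=\pi/2$ gives $W(0)>-1$.

If $N_\Theta\le-1$, then $\la>0$. The supersolution $z=-\pi/2$ gives $W(0)>0$, and the subsolution $z=-3\pi/2$ gives $W(0)<1$.
\end{proof}

\subsection{Obtaining the bound states}\label{sec:end}

By \eqref{eq:crit} and Proposition \ref{prop:Th}, a pair $(\la,E)\in P$ belongs to a bound state with winding numbers $(N_\Theta,N_\Om)$ if and only if
\begin{equation}\label{eq:quant}
\la=\la_{N_\Theta}(E)\qquad\text{and}\qquad W(E)=N_\Om.
\end{equation}
By Proposition \ref{prop:Om}, $W$ is an increasing bijection from $(0,1)$ onto $(W(0),\infty)$. The integers in this interval are $0,1,2,\dots$ if $N_\Theta\ge0$, and $1,2,3,\dots$ if $N_\Theta\le-1$. Each of them determines $E$, hence $\la$ and both angles, hence $\Psi$ up to a constant factor. The energies $E=W^{-1}(N_\Om)$ increase strictly to $1$. Theorem \ref{main} is proved. \qed

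\section{Arbitrary ring radius and coupling constant}\label{sec:all}

Condition \eqref{hyp} was used only to locate $W(0)$. If energies of both signs are admitted, it can be dropped.

\begin{thm}\label{thm:all}
Let $a>0$, $\ga<0$, and $\ka\in\Z+\half$. For every $(N_\Theta,N_\Om)\in\Z^2$ there is, up to a constant factor, exactly one bound state of the form \eqref{eq:Psi} with $-1<E<1$ and these winding numbers.
\end{thm}

\begin{proof}
In view of \eqref{eq:quant} and Proposition \ref{prop:Om}(i), (ii), we need only show that $W(E)\to-\infty$ as $E\to-1$. The function $r\mapsto\Om_E^-(-r)$ solves \eqref{eq:Om} with $(\la,\ka,E)$ replaced by $(-\la,-\ka,-E)$, and it tends to $-\arccos(-E)$ as $r\to\infty$. The derivation of \eqref{eq:log} needs only bounds on $|\la|$ and $|\ka|$, so it applies to this function, with $L=1/(1+E)$. Hence $\Om_E^-(0)\to\infty$ as $E\to-1$. Since $\Om_E^+(0)\le\Om_0^+(0)$ for $E\le0$, the claim follows.
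\end{proof}

\noindent\emph{Remark.} Under \eqref{hyp}, the pairs of winding numbers excluded by Theorem \ref{main} are therefore exactly those of the bound states with $-1<E<0$.

\section{Summary and Outlook}

For given $\ka$ and $N_\Theta$, the separated Dirac bound states in the spectral gap on z$G$KN correspond to the integer values of one increasing homeomorphism $W\colon(-1,1)\to\R$. This holds for every ring radius and every $\ga<0$. The classification of \cite{KLT} then amounts to placing $W(0)$ between two consecutive integers.

We do not claim that \eqref{hyp} is sharp. Finding the exact range of validity of Theorem \ref{main} is now a question about the equations at $E=0$ alone. It would also be interesting to use the dependence of $W$ on $a$ and $\ga$ to study the limit $a\to0$, and the oscillations at strong coupling that were observed numerically in \cite{KLT}.

\appendix

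\section{Square integrability and the boundary conditions}\label{app}

We verify the criterion \eqref{bc:Th}, \eqref{bc:Om} for $|E|<1$. The squared Hilbert space norm of \cite{KTZ} is $\int\hat\Psi^\dagger M\hat\Psi\,dr\,d\theta\,d\varphi$, where $M$ is a hermitian matrix with eigenvalues $1\pm a\sin\theta/\varpi$. These lie in $[0,2]$ and are bounded away from zero for $|r|\ge a$. Since $|\hat\Psi|^2=2R^2S^2$ and $R$ is positive and continuous, the norm is finite if and only if $R\in L^2(\R,dr)$ and $S\in L^2((0,\pi),d\theta)$.

In sections \ref{sec:Th} and \ref{sec:Om} the function $g$ has the form $A_1(\tau)\cos y+A_2(\tau)\sin y+A_3(\tau)$, and by \eqref{eq:S}, \eqref{eq:R} the amplitude $\rho\in\{S,R\}$ obeys $\dot\rho/\rho=-\half\partial_yg$. Differentiation then shows that the Wronskian
\[
\rho\,\tilde\rho\,\sin\frac{y-\tilde y}{2}
\]
of any two solutions $(y,\rho)$ and $(\tilde y,\tilde\rho)$ is constant. Let $\rho^\pm$ be an amplitude belonging to the solution $y^\pm$ of Lemma \ref{lem:ends}. If $y$ does not agree with $y^\pm$ modulo $2\pi$, it follows that $\rho\ge c/\rho^\pm$ for some $c>0$. So it suffices to show that, near the corresponding end, $\rho^\pm$ is square integrable and $1/\rho^\pm$ is not.

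In the radial case this holds because $(\ln R^\pm)'\to\mp\sqrt{1-E^2}$ as $r\to\pm\infty$.

In the angular case put $\phi=\Theta^\pm-s^\pm$, which tends to zero at the end in question. Equations \eqref{eq:Th} and \eqref{eq:S} give there
\[
\frac{d}{d\theta}\ln\Big(S^\pm\cos\frac\phi2\Big)
=\mp\frac{|\ka|}{\sin\theta}\Big(\cos\phi+\tan\frac\phi2\,\sin\phi\Big)+O(1)
=\mp\frac{|\ka|}{\sin\theta}+O(1).
\]
Hence $S^\pm$ lies between two positive multiples of $(\sin\theta)^{|\ka|}$ near that end. It is square integrable there, and its reciprocal is not, because $|\ka|\ge\half$.

Thus $\Psi$ has finite norm exactly when each angle agrees modulo $2\pi$ with both $y^-$ and $y^+$. By Lemma \ref{lem:ends}, this is \eqref{bc:Th}, \eqref{bc:Om}.

\end{document}
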